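\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\downarrow}

\title{Linearly many tropical polynomials of polynomial degree\\
generate the invariant semifield of every permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a permutation group $G \le S_N$ act on $\R^N$. Kubo showed that the
semifield of invariant tropical rational functions has $N + N!/|G|$
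polynomial generators of quadratic degree, and also $3N$ of uncontrolled
degree. He left open whether linear size and polynomial degree can be had
together, even for separating orbits. We prove that they can: for every $G$,
the semifield is generated by $2N-1$ invariant tropical polynomials of
degree $N^{O(1)}$. With $(2+\delta)N$ generators the degree is
$O_\delta(N^{3+3/\delta})$ and the orbit space is embedded with polynomial
distortion. These generators can be evaluated in quasipolynomial time. We
also prove a bounded-height form of the genericity theorem of Cahill,
Iverson, Mixon, and Packer for permutation groups: $(2+\delta)N$ max filters
with random integer templates of polynomial height separate orbits. At the
optimal degree $\max\{N,\binom N2\}$, the number of generators drops from
$N + N!/|G|$ to $O(N^2\log^2 N)$. Finally, the least size of a
subtraction-free max-plus circuit computing a generating family is
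polynomially equivalent to the Boolean complexity of classifying colorings
up to $G$. In particular, weighted graphs have a complete system of convex
invariants given by linear programs of quasipolynomial size.
\end{abstract}

\noindent\textbf{Keywords:} tropical polynomial; permutation group;
generating sets; separating invariants; max filtering; isolation lemma.\\
\textbf{MSC 2020:} 14T10; 13A50; 12K10; 68Q06.

\section{Introduction}\label{sec:intro}

Let a group $G \le S_N$ act on $\R^N$ by permuting coordinates. Multisets of
$n$ points in $\R^r$ (with $N = nr$) and weighted graphs on $n$ unlabelled
vertices (with $N = \binom n2$) are orbits of such actions. A finite family
of invariant tropical (max-plus) polynomials that generates the semifield of
invariant tropical rational functions provides complete, bi-Lipschitz
coordinates on the orbit space. The two basic measures of such a family are
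its size and its degree.

Derksen \cite{Derksen} proved that the semifield is finitely generated, and
found $N + N!/|G|$ separating invariants of degree at most
$\max\{N,\binom N2\}$. Kubo \cite{Kubo} showed that these invariants
generate. From a genericity theorem of Cahill, Iverson, Mixon, and Packer
\cite{CIMP} he also obtained $2N+1$ invariants that separate and $3N$ that
generate, with no bound on their degrees. He proved that size $N$ is always
necessary, and that degree $\binom N2$ is necessary for the alternating
group. Each of the two measures was thus understood on its own. Whether one
family can have both linear size and polynomial degree is the question left
in \cite[Remark~4.6]{Kubo}. For general $G$, the results just quoted do not
even give polynomial size together with polynomial degree.

We answer the question affirmatively.

\begin{theorem}[= Theorem~\ref{th:gen}]
For every permutation group $G \le S_N$, the semifield of $G$-invariant
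tropical rational functions is generated
\begin{itemize}
\item[\textup{(i)}] by $2N-1$ invariant tropical polynomials of degree
$O(N^{23})$;
\item[\textup{(ii)}] for each $\delta > 0$, by at most $(2+\delta)N$
invariant tropical polynomials of degree $O_\delta(N^{3+3/\delta})$, which
embed $\R^N/G$ with distortion $O_\delta(N^{9+6/\delta})$.
\end{itemize}
The implied constants do not depend on $G$.
\end{theorem}

The count in (i) is smaller than both counts of \cite{Kubo}, although those
carry no degree bound. We have not tried to optimize the exponent $23$.

The proof has two parts. Sort the entries of $x$, and then sort the gaps
between consecutive entries. Cutting at the $s$ largest gaps gives a flag
$F_s(x)$ of subsets of $\{1,\dots,N\}$, which is well defined when the
difference $\mu_s(x)$ between the $s$th and the $(s+1)$st largest gap is
positive. The first part is an explicit identity. It shows that for an
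\emph{arbitrary} labelling $h$ of flags by integers in $[0,D)$, the function
$\sum_s \mu_s(x)\,h(F_s(x))$ becomes a tropical polynomial of degree at most
$2N^3D$ after a symmetric polynomial is added. The second part chooses the
labels at random, constant on $G$-orbits. Separation then reduces to the
nonsingularity of $N^{O(N)}$ random integer matrices. The Schwartz--Zippel
bound would require $D = N^{\Theta(N)}$. However, an integer matrix is
singular with probability only $D^{-\Omega(N)}$, so a polynomial $D$
suffices.

Several ingredients come from elsewhere. We pass from separation to
generation by \cite[Theorem~4.1]{Kubo}. The double sorting describes a second
barycentric subdivision, which is the classical way to make a simplicial
action regular \cite[Chapter~III]{Bredon}; the fan in question is the nested
braid fan of Castillo and Liu \cite{CL}. The singularity estimate is a
variant of a theorem of Karingula and Lovett \cite{KL}, and we prove it by
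the method of Rudelson and Vershynin \cite{RV}.

The same identity yields a deterministic family of size $O(N^2\log N)$ and
degree $O(N^2)$ (Corollary~\ref{cor:explicit}). Section~\ref{sec:circuits}
treats the cost of evaluation. It shows that computing generators with the
operations $\max$ and $+$ alone is, up to a polynomial, exactly as hard as
classifying flags up to $G$ by a Boolean circuit. Section~\ref{sec:filters}
turns to max filters, the invariants used in \cite{CIMP} and
\cite[Corollaries 4.4 and~4.5]{Kubo}, and shows that linear size and
polynomial degree are attained within that class too. It also reduces the
number of terms in Kubo's generating formula to $N$.
Section~\ref{sec:optimal} shows that $O(N^2\log^2N)$ generators suffice at
exactly the optimal degree.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tropical rational functions, generation, distortion}

A \emph{tropical polynomial} of degree at most $\beta$ is a function
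$\max_j(\gamma_j + \langle a_j,x\rangle)$ with finitely many terms, where
$\gamma_j\in\R$, $a_j\in\N^N$, and $\|a_j\|_1\le\beta$. It is
$\beta$-Lipschitz for $\|\cdot\|_\infty$. We call it \emph{constant-free} if
all $\gamma_j$ can be taken to be zero; this holds for every polynomial
constructed below. A \emph{tropical rational function} is a difference of two
tropical polynomials. This class is closed under $\max$, $\min$, integer
linear combinations, and composition \cite[Section~2.2]{Kubo}.

Write $[x]$ for the $G$-orbit of $x$, and
$d([x],[y]) = \min_{g\in G}\|x-g\cdot y\|_\infty$. A finite family $\cF$ of
invariants defines a map $\Phi = \Phi_\cF:\R^N\to\R^{\#\cF}$. The family
\emph{separates} if $\Phi$ is injective on orbits. It \emph{generates} if
every invariant tropical rational function is a tropical rational function of
$\Phi$. Its \emph{distortion} is the ratio of the best upper and lower
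Lipschitz constants of $\Phi$ with respect to $d$ and $\|\cdot\|_\infty$.
Passing to Euclidean norms changes the distortion by a factor of at most
$\sqrt{N\cdot\#\cF}$.

\begin{theorem}[{Kubo \cite[Theorem~4.1]{Kubo}}]\label{th:kubo}
Let $\cF$ be a finite family of invariant tropical rational functions. Assume:
\begin{itemize}
\item[\textup{(S)}] $\|\Phi(x)-\Phi(y)\|_\infty\ge \gamma\, d([x],[y])$ for
some $\gamma>0$ and all $x,y$;
\item[\textup{(T)}] there are finitely many maps $T_j:\R^{\#\cF}\to\R^N$ with
tropical rational components such that each $x$ has $T_j(\Phi(x))\in[x]$ for
some $j$.
\end{itemize}
Then $\cF$ generates. More precisely, for every invariant tropical rational
$f$ and every large integer $\kappa$,
\begin{equation}\label{eq:kubo}
f(x) = \min_j\bigl[f(T_j(w))+\kappa\,\|w-\Phi(T_j(w))\|_\infty\bigr],
\qquad w=\Phi(x).
\end{equation}
\end{theorem}

\subsection{Gaps and flags}

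For $U\subseteq\{1,\dots,N\}$ let $\one_U$ be its indicator vector, and put
$x(U)=\sum_{i\in U}x_i$. The tropical elementary symmetric polynomials are
$\eps_k(x)=\max_{\#U=k}x(U)$, with $\eps_0=0$. The decreasing rearrangement
$x^\dn$ has entries $x^\dn_k=\eps_k(x)-\eps_{k-1}(x)$. For $N\le2$ the group
is trivial or $S_2$, and the coordinates or $\eps_1,\eps_2$ generate. From
now on $N\ge3$ and
\[
q:=N-1 .
\]
The \emph{gaps} of $x$ are
$\lambda_k=x^\dn_k-x^\dn_{k+1}=2\eps_k-\eps_{k-1}-\eps_{k+1}$ for
$1\le k\le q$. If $\lambda_k(x)>0$, the set $U_k(x)$ of positions of the $k$
largest entries is well defined, and
\begin{equation}\label{eq:deficit}
\eps_k(x)-x(U)\ \ge\ \lambda_k(x)
\qquad\text{whenever } \#U=k \text{ and } U\ne U_k(x).
\end{equation}

A \emph{flag} of \emph{type} $K\subseteq\{1,\dots,q\}$ is a nested family
$F=(U_k)_{k\in K}$ of subsets of $\{1,\dots,N\}$ with $\#U_k=k$. Its
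\emph{length} is $\#K$. It is determined by the coloring
$\rho_F=\sum_{k\in K}\one_{U_k}\in\{0,\dots,q\}^N$. Flags in the same
$G$-orbit are \emph{equivalent}. A flag of length $q$ is \emph{complete};
there are $N!\le N^q$ of these. A complete flag $(U_k)$ \emph{sorts} $x$ if
$x(U_k)=\eps_k(x)$ for all $k$, and in that case
\begin{equation}\label{eq:layer}
x=x^\dn_N\,\one+\sum_{k=1}^q\lambda_k(x)\,\one_{U_k},
\qquad \one=(1,\dots,1).
\end{equation}

\begin{lemma}[reduction to rearrangements]\label{lem:reduce}
Let $\cF$ be a finite family of constant-free invariant tropical polynomials
of degree at most $\beta$ that contains $\eps_1,\dots,\eps_N$. If $\cF$
separates, then for some $\Gamma\ge1$
\begin{equation}\label{eq:R}
d([x],[y])\le\Gamma\,\|\Phi(x)-\Phi(y)\|_\infty
\qquad\text{whenever } x^\dn=y^\dn .
\end{equation}
If \eqref{eq:R} holds, then $\cF$ generates and has distortion at most
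$5\Gamma\beta^2$.
\end{lemma}

\begin{proof}
Suppose that $\cF$ separates. Fix two complete flags, and parametrize the
pairs with $x^\dn=y^\dn$ that they sort by
$(x^\dn_N,\lambda)\in\R\times\R^q_{\ge0}$, using \eqref{eq:layer}. Both
$d([x],[y])$ and $\|\Phi(x)-\Phi(y)\|_\infty$ are nonnegative, positively
homogeneous, piecewise linear functions of the parameters. Cut the parameter
set into finitely many finitely generated cones on which both are linear. The
first function vanishes wherever the second does. Hence some $\Gamma$ works
at all the generators of the cones, and by linearity everywhere. There are
finitely many pairs of flags, so \eqref{eq:R} follows.

Now assume \eqref{eq:R}. Let $x,y$ be arbitrary and
$\eta=\|\Phi(x)-\Phi(y)\|_\infty$. Arrange the entries of $x$ in the order of
the entries of $y$, and call the result $y'$. Then
$\|y-y'\|_\infty=\|x^\dn-y^\dn\|_\infty\le2\eta$. Applying \eqref{eq:R} to
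$x,y'$ gives
\[
d([x],[y])\le2\eta+\Gamma(\eta+2\beta\eta)\le5\Gamma\beta\eta .
\]
This proves (S), and also the distortion bound, as the upper Lipschitz
constant is at most $\beta$. For (T), recover $x^\dn$ from the $\eps_k$ and
apply each of the $N!$ permutations.
\end{proof}

\section{The generation theorem}\label{sec:gen}

\subsection{Four lemmas}

Let $\lambda^\dn_1\ge\dots\ge\lambda^\dn_q$ be the sorted gaps of $x$, put
$\lambda^\dn_N=0$, and define the $S_N$-invariant functions
\[
\mu_s=\lambda^\dn_s-\lambda^\dn_{s+1}\qquad(1\le s\le q).
\]
If $\mu_s(x)>0$, the set $K_s(x)$ of indices of the $s$ largest gaps is well
defined, and each of these gaps is at least $\mu_s(x)$. We then have a flag
of length $s$,
\[
F_s(x)=\bigl(U_k(x)\bigr)_{k\in K_s(x)},
\]
which depends $S_N$-equivariantly on $x$. For a function $h$ on flags, the
product $\mu_s(x)\,h(F_s(x))$ is read as $0$ when $\mu_s(x)=0$.

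For $K\subseteq\{1,\dots,q\}$, for $0\le s\le q$, and for a flag
$F=(U_k)_{k\in K}$, put
\[
E_K=2\sum_{k=1}^N\eps_k+\sum_{k\in K}\lambda_k,\qquad
\Lambda_s=\max_{\#K=s}E_K,\qquad
M_F=E_K-\sum_{k\in K}\bigl(\eps_k-x(U_k)\bigr),
\]
and let $\Lambda_N=\Lambda_q$.

\begin{lemma}[indicator polynomials]\label{lem:ind}
Let $1\le s\le q$, and let $\cA$ be any set of flags of length $s$. Then
\[
P_{s,\cA}:=\max\Bigl(\Lambda_{s-1}+\Lambda_{s+1},\
\max_{F\in\cA}\,(\Lambda_s+M_F)\Bigr)
\]
is a tropical polynomial of degree at most $2N(N+1)$, and
\begin{equation}\label{eq:ind}
P_{s,\cA}(x)=\Lambda_{s-1}(x)+\Lambda_{s+1}(x)+\mu_s(x)\,\one_\cA(F_s(x)).
\end{equation}
In particular, $P_{s,\cA}$ is $G$-invariant if $\cA$ is a union of
$G$-orbits.
\end{lemma}

\begin{proof}
Substituting $\lambda_k=2\eps_k-\eps_{k-1}-\eps_{k+1}$ gives
$E_K=\sum_{k=1}^Na_k\eps_k$ with integers $a_k\ge0$, and with $a_k\ge2$ for
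$k\in K$. Since $2k-(k-1)-(k+1)=0$, we have $\sum_k ka_k=N(N+1)$. So $E_K$
and $\Lambda_s$ are tropical polynomials of degree at most $N(N+1)$. So is
$M_F$, which arises from $E_K$ by replacing one copy of $\eps_k$ by $x(U_k)$
for each $k\in K$. This proves the degree bound.

We have $\Lambda_s=\Lambda_0+\lambda^\dn_1+\dots+\lambda^\dn_s$, and hence
$\mu_s=2\Lambda_s-\Lambda_{s-1}-\Lambda_{s+1}$. Therefore
\[
P_{s,\cA}-\Lambda_{s-1}-\Lambda_{s+1}
=\max\Bigl(0,\ \max_{F\in\cA}\bigl[\mu_s-(\Lambda_s-M_F)\bigr]\Bigr).
\]
For $F=(U_k)_{k\in K}$ of length $s$, the quantity
\[
\Lambda_s-M_F=(\Lambda_s-E_K)+\sum_{k\in K}\bigl(\eps_k-x(U_k)\bigr)
\]
is a sum of nonnegative terms. This gives \eqref{eq:ind} where $\mu_s=0$.
Where $\mu_s>0$, the quantity vanishes for $F=F_s(x)$, and it remains to see
that it is at least $\mu_s$ for every other $F$. If $K\ne K_s(x)$, then
$\Lambda_s-E_K\ge\lambda^\dn_s-\lambda^\dn_{s+1}=\mu_s$. If $K=K_s(x)$, then
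$U_k\ne U_k(x)$ for some $k\in K$, and
$\eps_k-x(U_k)\ge\lambda_k\ge\mu_s$ by \eqref{eq:deficit}.
\end{proof}

For example, if $\cA$ is one of the two $A_N$-orbits of complete flags, the
last term of \eqref{eq:ind} with $s=q$ is the smallest gap on the chambers of
one parity and zero on the others.

A \emph{pattern} is a triple $(C,C',\omega)$ consisting of two complete flags
and a permutation $\omega$ of $\{1,\dots,q\}$. There are at most $N^{3q}$
patterns. Given one, let $C_s,C'_s$ be the subflags of $C,C'$ of type
$\{\omega(1),\dots,\omega(s)\}$, and let $I$ be the set of $s$ for which
$C_s$ and $C'_s$ are inequivalent. A pair $x,y$ with $x^\dn=y^\dn$ \emph{has}
this pattern if $C$ sorts $x$, $C'$ sorts $y$, and the common gaps satisfy
$\lambda_{\omega(1)}\ge\dots\ge\lambda_{\omega(q)}$. Every such pair has at
least one pattern.

\begin{lemma}[patterns]\label{lem:pattern}
If $x,y$ have the pattern $(C,C',\omega)$, then $F_s(x)=C_s$ and
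$F_s(y)=C'_s$ whenever $\mu_s>0$, and
\[
d([x],[y])\le N^2\max_{s\in I}\mu_s ,
\]
where an empty maximum is $0$.
\end{lemma}

\begin{proof}
The first claim follows from the definitions. If $I$ is empty, then $C$ and
$C'$ are equivalent, and $[x]=[y]$ by \eqref{eq:layer}. Otherwise
$I=\{s_0,\dots,q\}$ for some $s_0$, because equivalence passes to subflags of
a common type. Choose $g\in G$ with $g\cdot C'_{s_0-1}=C_{s_0-1}$. Expand
$x-g\cdot y$ by \eqref{eq:layer}. The terms with index $\omega(s)$, $s<s_0$,
cancel, so
$\|x-g\cdot y\|_\infty\le q\,\lambda^\dn_{s_0}=q\sum_{s\in I}\mu_s$.
\end{proof}

Let $D\ge2$ be an integer. A \emph{difference matrix} is a random matrix
whose entries are independent copies of $\xi=u-u'$, where $u,u'$ are
independent and uniform on $\{0,\dots,D-1\}$. Each value of $\xi$ has
probability at most $1/D$.

\begin{lemma}[tall matrices]\label{lem:tall}
Let $A$ be a difference matrix with $m\ge q$ rows and at most $q$ columns.
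With probability at least $1-qD^{-(m-q+1)}$, we have
$\|Av\|_\infty\ge\|v\|_\infty/(2N)$ for all $v$.
\end{lemma}

\begin{proof}
If the inequality fails, some column $a$ lies at $\ell^\infty$-distance less
than $1/(2N)$ from the span $V$ of the other columns. Condition on those
columns. Take a matrix whose columns form a basis of $V$, and let $J$ be the
row set of a maximal minor of largest absolute value; thus
$\#J=\dim V\le q-1$. By Cramer's rule there are numbers $|\alpha_{ij}|\le1$
such that $w_i=\sum_{j\in J}\alpha_{ij}w_j$ for all $w\in V$ and all
$i\notin J$. Hence $|a_i-\sum_{j\in J}\alpha_{ij}a_j|<1/2$ for all
$i\notin J$. Given $(a_j)_{j\in J}$, this leaves at most one value for each of
the remaining entries of $a$, of which there are at least $m-q+1$. A union
bound over the columns finishes the proof.
\end{proof}

For square matrices this argument gives only $q/D$. The next lemma is the
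analogue for difference matrices of \cite[Theorem~1.1]{KL}, which concerns
uniform entries.

\begin{lemma}[square matrices]\label{lem:square}
A $q\times q$ difference matrix is singular with probability at most
$(1500q)^qD^{-(q-1)/5}$.
\end{lemma}

\begin{proof}
Put $\tau=D^{-1/2}$ and $k=\lfloor(q-1)/5\rfloor$. In this proof, $v$ and
$v'$ denote vectors in $\R^q$ of $\ell^\infty$-norm $1$. Let $\Theta(v)$ be
the least $\theta\ge1$ such that all but at most $k$ entries of $\theta v$
lie at distance at most $\tau$ from $\Z$, or $\infty$ if there is no such
$\theta$.

\emph{Step 1: anticoncentration.} Let $a$ be a row of the matrix. We claim
that if $1\le R\le\min\{\Theta(v),D^k\}$, then for every real $t_0$
\begin{equation}\label{eq:small}
\Pr\bigl(|\langle a,v\rangle-t_0|\le 1/(2R)\bigr)\le 10/(RD).
\end{equation}
The function
$\varphi(\theta)=\mathbb E\,e^{2\pi i\theta\xi}
=|D^{-1}\sum_{u=0}^{D-1}e^{2\pi iu\theta}|^2$
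takes values in $[0,1]$, and $\int_{-1}^1\varphi=2\Pr(\xi=0)=2/D$. If
$\theta$ has distance more than $\tau$ from $\Z$, then
$\varphi(\theta)\le(D\sin\pi\theta)^{-2}\le(2D\tau)^{-2}\le1/D$. Some entry
of $v$ is $\pm1$, and for $1<|\theta|<R$ at least $k+1$ entries of $\theta v$
have distance more than $\tau$ from $\Z$. Thus
\[
\int_{-R}^R\prod_{j=1}^q\varphi(\theta v_j)\,d\theta
\le\frac2D+2RD^{-k-1}\le\frac4D .
\]
The Fej\'er kernel
\[
\frac1R\int_{-R}^R\Bigl(1-\frac{|\theta|}R\Bigr)e^{2\pi i\theta t}\,d\theta
=\Bigl(\frac{\sin\pi Rt}{\pi Rt}\Bigr)^2
\]
is nonnegative, and it is at least $4/\pi^2$ for $|t|\le1/(2R)$. Its
expectation at $t=\langle a,v\rangle-t_0$ is at most $4/(RD)$. This proves
\eqref{eq:small}.

\emph{Step 2: normal vectors with small $\Theta$.} Let $A'$ consist of the
first $q-1$ rows. For $R\in\{1,2,4,\dots\}$ with $R\le D^k$, let
\[
W_R=\{\Theta(v)\,v: R\le\Theta(v)<2R\}.
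\]
This set is covered by at most $(10R)^q\tau^{-k}$ cubes of side $2\tau$.
Indeed, there are at most $2^q$ choices for $k$ exceptional positions. Each
exceptional entry lies in one of $\lceil2R/\tau\rceil\le5R/\tau$ intervals of
length $2\tau$, and each other entry lies within $\tau$ of one of
$4R+1\le5R$ integers.

In each cube meeting $W_R$, fix a point $w'=\Theta(v')v'$ of $W_R$. If $A'$
annihilates a point of that cube, then every row $a$ of $A'$ satisfies
$|\langle a,w'\rangle|\le2\tau qD$, and so
$|\langle a,v'\rangle|\le2\tau qD/R$. This range is covered by at most
$5\tau qD$ intervals of length $1/R$, so by \eqref{eq:small} it has
probability at most $50\tau q/R$ for each row. Hence $A'$ annihilates a point
of $W_R$ with probability at most
\[
(10R)^q\tau^{-k}(50\tau q/R)^{q-1}\le R\,(500q)^q\tau^{q-1-k}.
\]
Summing over $R$, the probability that $A'v=0$ for some $v$ with
$\Theta(v)\le D^k$ is at most
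\[
2(500q)^qD^{-(q-1-3k)/2}\le2(500q)^qD^{-(q-1)/5}.
\]

\emph{Step 3: the last row.} Choose $v\in\ker A'$ as a function of $A'$. If
$\Theta(v)>D^k$, then \eqref{eq:small} with $R=D^k$ shows that the last row
is orthogonal to $v$ with conditional probability at most
$10D^{-k-1}\le10D^{-(q-1)/5}$. So the last row lies in the span of the others
with probability at most $3(500q)^qD^{-(q-1)/5}$. In a singular matrix some
row lies in the span of the others, and $3q\le3^q$.
\end{proof}

\subsection{The theorem}

A \emph{classifier} is a map $c$ from flags to $\{0,1\}^L$, for some $L$,
such that $c(F)=c(F')$ if and only if $F$ and $F'$ are equivalent. Fix a
classifier, a prime $D$, and an integer $m\ge q$. For $1\le j\le m$ and
$1\le s\le q$, choose independent, uniformly random affine functions
$\ell_{js}:\mathbb F_D^L\to\mathbb F_D$. Give each flag $F$ of length $s$ the
labels
\[
h_j(F)=\ell_{js}(c(F))\in\{0,\dots,D-1\}.
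\]
Let $\cA(j,s,t)$ be the set of flags $F$ of length $s$ with $h_j(F)\ge t$,
and put
\[
P_j=\sum_{s=1}^q\sum_{t=1}^{D-1}P_{s,\cA(j,s,t)}.
\]
By Lemma~\ref{lem:ind}, $P_j$ is an invariant tropical polynomial of degree
at most $2N^3D$, and
\begin{equation}\label{eq:P}
P_j=(D-1)\sum_{s=1}^q(\Lambda_{s-1}+\Lambda_{s+1})+\phi_j,
\qquad
\phi_j(x):=\sum_{s=1}^q\mu_s(x)\,h_j(F_s(x)).
\end{equation}

\begin{theorem}\label{th:gen}
Let $G\le S_N$ and $\cF=(\eps_1,\dots,\eps_N,P_1,\dots,P_m)$. Each of the
following holds with probability at least $1-2^{-N}$.
\begin{itemize}
\item[\textup{(i)}] If $m=N-1$ and $D\ge(1000N)^{20}$, then $\cF$ generates.
\item[\textup{(ii)}] If $\delta>0$, $m=\lfloor(1+\delta)N\rfloor$, and
$D\ge(2N^3)^{1/\delta}$, then $\cF$ generates and has distortion at most
$40N^9D^2$.
\end{itemize}
Taking the least admissible prime $D$ gives $2N-1$ generators of degree
$O(N^{23})$ in \textup{(i)}, and at most $(2+\delta)N$ generators of degree
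at most $4N^3(2N^3)^{1/\delta}$ in \textup{(ii)}.
\end{theorem}

\begin{proof}
To each pattern $(C,C',\omega)$ with $I\ne\emptyset$ attach the matrix
\[
A=\bigl(h_j(C_s)-h_j(C'_s)\bigr)_{1\le j\le m,\ s\in I}.
\]
Its $(j,s)$ entry depends only on $\ell_{js}$. For $s\in I$ the points
$c(C_s)$ and $c(C'_s)$ are distinct, so the values of $\ell_{js}$ at them are
independent and uniform. Thus $A$ is a difference matrix. The first summand
of $P_j$ in \eqref{eq:P} is $S_N$-invariant. So if $x,y$ have this pattern,
Lemma~\ref{lem:pattern} gives
\begin{equation}\label{eq:diff}
\bigl(P_j(x)-P_j(y)\bigr)_{1\le j\le m}=A\,(\mu_s)_{s\in I}.
\end{equation}

(i) Complete $A$ to a square difference matrix by adding independent columns.
If $A$ is not injective, the completed matrix is singular. By
Lemma~\ref{lem:square}, the probability that this happens for some pattern is
at most
\[
N^{3q}(1500N)^qD^{-(q-1)/5}
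=1500N^4\Bigl(\frac{1500N^4}{D^{1/5}}\Bigr)^{N-2}
\le1500N^4\cdot10^{-8(N-2)}\le2^{-N}.
\]
Suppose that every $A$ is injective, and let $\Phi(x)=\Phi(y)$. Then
$x^\dn=y^\dn$, so the pair has a pattern. By \eqref{eq:diff}, $\mu_s=0$ for
all $s\in I$, and Lemma~\ref{lem:pattern} gives $[x]=[y]$. Hence $\cF$
separates, and it generates by Lemma~\ref{lem:reduce}.

(ii) Here $m-q+1\ge\delta N$. The conclusion of Lemma~\ref{lem:tall}
therefore holds for all patterns except with probability at most
$N^{3q}\,q\,(2N^3)^{-N}\le2^{-N}$. In that case \eqref{eq:diff} and
Lemma~\ref{lem:pattern} give \eqref{eq:R} with $\Gamma=2N^3$. Apply
Lemma~\ref{lem:reduce} with $\beta=2N^3D$.

The last sentence of the theorem follows from Bertrand's postulate.
\end{proof}

If the levels $s$ are kept apart, no randomness is needed. Let $c(F)$ be the
binary expansion of the lexicographically least vector in the orbit
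$[\rho_F]$. This is a classifier with $L=N\lceil\log_2N\rceil$.

\begin{corollary}[an explicit family]\label{cor:explicit}
For $1\le s\le q$ and $1\le b\le L$, let $\cA(s,b)$ be the set of flags $F$
of length $s$ for which bit $b$ of $c(F)$ is $1$. The polynomials
$P_{s,\cA(s,b)}$ and $\eps_1,\dots,\eps_N$ form a generating family of size
at most $N^2\lceil\log_2N\rceil$, degree at most $2N(N+1)$, and distortion
$O(N^6)$.
\end{corollary}

\begin{proof}
Let $x,y$ have the pattern $(C,C',\omega)$, and let $s\in I$. Then $c(C_s)$
and $c(C'_s)$ differ in some bit $b$. By \eqref{eq:ind}, the values of
$P_{s,\cA(s,b)}$ at $x$ and $y$ differ by $\mu_s$. By Lemma~\ref{lem:pattern},
\eqref{eq:R} holds with $\Gamma=N^2$, and Lemma~\ref{lem:reduce} applies.
\end{proof}

\subsection{Evaluating the generators}\label{sec:circuits}

Although $P_j$ may have very many monomials, \eqref{eq:P} evaluates it with
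two sorts, at most $q$ calls to the classifier, and a number of arithmetic
operations polynomial in $N$ and $L$. Any canonical form for the string
$\rho_F$ under $G$ is a classifier. Such a form can be computed in time
$\exp((\log N)^{O(1)})$ for every $G$ \cite{Babai}, and in polynomial time for
solvable $G$ \cite{BL}. For multisets it suffices to sort the rows. By
contrast, evaluating a max filter on weighted graphs is a quadratic
assignment problem, which is NP-hard in general.

Formula \eqref{eq:P} uses subtraction. This can be avoided if the degree
bound is given up. A \emph{max-plus circuit} has the inputs
$0,x_1,\dots,x_N$ and binary gates $\max$ and $+$, so its outputs are
constant-free tropical polynomials. Encode a flag $(U_k)_{k\in K}$ by $Nq$
bits $u_{ik}$, where $u_{ik}=1$ if and only if $k\in K$ and $i\in U_k$. Let
$B(G)$ be the least size, counting inputs and outputs, of a Boolean circuit
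that computes a classifier. The simulation below is in the spirit of
Hrube\v s's $\epsilon$-sensitive monotone computations \cite{Hrubes}; here
the outputs must in addition be invariant at every real point.

\begin{theorem}[subtraction-free generators]\label{th:circuit}
For every $G\le S_N$, some max-plus circuit of size $B(G)^{O(1)}$ computes
$2N-1$ invariant tropical polynomials that generate. Conversely, if the
outputs of a max-plus circuit of size $B'$ are invariant and separate, then
$B(G)\le(N+B')^{O(1)}$.
\end{theorem}

\begin{proof}
For the converse, run the circuit on $\rho_F$. All intermediate values are
integers with $O(B'+\log N)$ bits, and the outputs form a classifier.

For the first claim, take an optimal classifier, the least prime $D$ allowed
in Theorem~\ref{th:gen}(i), and labels for which that family generates. We
compute each $\phi_j$ up to an $S_N$-invariant summand.

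\emph{Symmetric functions.} The recursion
\[
\eps_k(x_1,\dots,x_i)
=\max\bigl(\eps_k(x_1,\dots,x_{i-1}),\ x_i+\eps_{k-1}(x_1,\dots,x_{i-1})\bigr),
\]
with the first argument omitted for $k=i$, gives max-plus circuits of
polynomial size for the $\eps_k$. Applied with one variable removed, it also
gives such circuits for
\[
\eps^+_{ik}=\max_{\#U=k,\ i\in U}x(U),\qquad
\eps^-_{ik}=\max_{\#U=k,\ i\notin U}x(U)\qquad(1\le k\le q).
\]
Let $\chi_{sk}=\min(\mu_s,\max(0,\lambda_k-\lambda^\dn_{s+1}))$. This equals
$\mu_s$ if $\mu_s>0$ and $k\in K_s(x)$, and it is $0$ otherwise. Call the
functions $\pm\mu_s$, $\mu_s-\chi_{sk}$, and $\chi_{sk}-\eps_k$
\emph{auxiliary}. With a sorting network for the gaps, they are obtained from
the $\eps_k$ by polynomially many operations $\max$, $+$, $-$. Carry each
intermediate value as a difference of two polynomials, by the rules
\begin{equation}\label{eq:fractions}
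\begin{aligned}
(P-Q)+(P'-Q')&=(P+P')-(Q+Q'),\\
\max(P-Q,\,P'-Q')&=\max(P+Q',\,P'+Q)-(Q+Q'),
\end{aligned}
\end{equation}
and $-(P-Q)=Q-P$. Each auxiliary function becomes a difference of two
$S_N$-invariant outputs of a max-plus circuit of polynomial size.

\emph{Boolean gates.} Fix $s$. For a Boolean function $u$ of flags put
$\psi_s[u](x)=\mu_s(x)\,u(F_s(x))$. Then $\psi_s[0]=0$, $\psi_s[1]=\mu_s$,
and
\begin{align*}
\psi_s[u\vee u']&=\max(\psi_s[u],\ \psi_s[u']),\\
\psi_s[u\wedge u']&=\max\bigl(0,\ \psi_s[u]+\psi_s[u']+(-\mu_s)\bigr),\\
\psi_s[u_{ik}]&=\max\bigl(0,\ (\chi_{sk}-\eps_k)+\eps^+_{ik}\bigr),\\
\psi_s[\neg u_{ik}]&=\max\bigl(\mu_s-\chi_{sk},\
(\chi_{sk}-\eps_k)+\eps^-_{ik}\bigr).
\end{align*}
The first two identities are immediate. The last two hold where $\chi_{sk}=0$
because $\eps^\pm_{ik}\le\eps_k$. Elsewhere $k\in K_s(x)$ and
$\chi_{sk}=\mu_s\le\lambda_k$. If $i\in U_k(x)$, then $\eps^+_{ik}=\eps_k$,
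and $\eps^-_{ik}\le\eps_k-\mu_s$ by \eqref{eq:deficit}. If $i\notin U_k(x)$,
the same holds with the signs exchanged. This verifies both identities.

\emph{Assembly.} The bits of the labels $h_j$ have Boolean circuits of size
$B(G)^{O(1)}$. Move all negations to the inputs by De Morgan's laws, and
apply the identities above. Since
$\phi_j=\sum_s\sum_b2^b\,\psi_s[\text{bit $b$ of }h_j]$, the $\phi_j$ are
obtained from $0$, the $x_i$, and the auxiliary functions by $B(G)^{O(1)}$
operations $\max$ and $+$. Applying \eqref{eq:fractions} to these operations
gives $\phi_j=\widetilde P_j-Q_j$, where $\widetilde P_j$ and $Q_j$ are
computed by a max-plus circuit of size $B(G)^{O(1)}$. In
\eqref{eq:fractions} the subtracted parts are only ever added to one another,
so $Q_j$ is $S_N$-invariant. Hence $\widetilde P_j$ is $G$-invariant and
differs from $P_j$ by an $S_N$-invariant function. The family
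$\eps_1,\dots,\eps_N,\widetilde P_1,\dots,\widetilde P_q$ therefore
separates, and it generates by Lemma~\ref{lem:reduce}.
\end{proof}

\begin{remark}[convex graph invariants]\label{rem:graphs}
Each output of a max-plus circuit is the optimal value of a linear program of
proportional size. Take one variable per gate, require it to be at least each
argument of a $\max$ gate or at least the sum at a $+$ gate, and minimize the
output. Chandrasekaran, Parrilo, and Willsky \cite{CPW} observed that convex
invariants distinguish weighted graphs but may be hard to compute. By
Theorem~\ref{th:circuit} and \cite{Babai}, real-weighted graphs on $n$
vertices are distinguished by $n(n-1)-1$ convex invariants, each given by a
linear program of size $\exp((\log n)^{O(1)})$.
\end{remark}

\section{Max filters with small templates}\label{sec:filters}

The \emph{max filter} with template $z\in\N^N$ is
$f_z(x)=\max_{w\in[x]}\langle z,w\rangle$, an invariant tropical polynomial of
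degree $\|z\|_1$. By \cite{CIMP}, $2N$ generic real templates separate, and by
\cite{BT} the resulting map is bi-Lipschitz. The distortion bound of Mixon
and Qaddura \cite{MQ} for large Gaussian banks is of order
$|G|^{5/2}\log^{1/2}|G|$. We show that slightly more than $2N$ templates with
entries of $O(\log N)$ bits suffice.

A \emph{chain} of length $p$ is a sequence
$C=(U_1\subseteq\dots\subseteq U_p)$ of subsets of $\{1,\dots,N\}$, with
repetitions allowed. We always assume $p<2N$, so there are
$(p+1)^N\le(2N)^N$ chains. For $\lambda\in\R^p_{\ge0}$ and chains $C,C'$ put
\[
v_C(\lambda)=\sum_{k=1}^p\lambda_k\one_{U_k},\qquad
\Delta_\lambda(C,C')=\max\{\lambda_k: U_k\ne U'_k\},
\]
with $\Delta_\lambda(C,C)=0$. Given a set $\mathcal C$ of chains, we say that
$z$ \emph{isolates} $C\in\mathcal C$ at $\lambda$ with \emph{margin} $t$ if
\begin{equation}\label{eq:iso}
\langle z,\ v_C(\lambda)-v_{C'}(\lambda)\rangle\ \ge\ t\,\Delta_\lambda(C,C')
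\qquad\text{for all }C'\in\mathcal C .
\end{equation}
The first lemma follows the isolation lemmas of Mulmuley, Vazirani, and
Vazirani \cite{MVV} and Klivans and Spielman \cite{KS}, with a margin as in
Beier and V\"ocking \cite{BV}. Each competitor $C'$ is measured on its own
scale $\Delta_\lambda(C,C')$. This is what allows the second lemma to replace
all $\lambda$, however disparate their entries, by a small finite set.

\begin{lemma}[isolation]\label{lem:iso}
Let $\mathcal C\ne\emptyset$ and $\lambda\in\R^p_{>0}$, and let $z$ be uniform
on $\{0,\dots,D-1\}^N$. With probability at least $1-2N^2/D$, the vector $z$
isolates a member of $\mathcal C$ at $\lambda$ with margin $1/2$.
\end{lemma}

\begin{proof}
Consider a pair $(i,k)$ such that $\mathcal C$ has members with $i\in U_k$
and members with $i\notin U_k$. Let $M^+_{ik}$ and $M^-_{ik}$ be the maxima of
$\langle z,v_C(\lambda)\rangle$ over these two classes. The $i$th entry of
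$v_C(\lambda)$ is at least $\sum_{l\ge k}\lambda_l$ in the first class and at
most $\sum_{l>k}\lambda_l$ in the second. So increasing $z_i$ by $1$
increases $M^+_{ik}-M^-_{ik}$ by at least $\lambda_k$. Given the other entries
of $z$, at most one value of $z_i$ makes $|M^+_{ik}-M^-_{ik}|<\lambda_k/2$.
With probability at least $1-Np/D$, this happens for no pair $(i,k)$.

In that case let $C$ maximize $\langle z,v_C(\lambda)\rangle$, let $C'\ne C$,
and choose $k$ with $U_k\ne U'_k$ and $\lambda_k=\Delta_\lambda(C,C')$. Take
$i$ in exactly one of $U_k,U'_k$. Then $C$ and $C'$ lie in different classes
for $(i,k)$, and $C$ attains the larger of the two maxima. So the left side
of \eqref{eq:iso} is at least $\lambda_k/2$.
\end{proof}

\begin{lemma}[a net for all scales]\label{lem:net}
There is a set $\mathcal L\subseteq\R^p_{>0}$ of size at most $(32N^4D)^p$
with the following property. For every $\lambda\in\R^p_{\ge0}$ there is
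$\hat\lambda\in\mathcal L$ such that, whenever $z\in\{0,\dots,D-1\}^N$
isolates a member of a set of chains at $\hat\lambda$ with margin $1/2$, it
isolates the same member at $\lambda$ with margin $1/4$.
\end{lemma}

\begin{proof}
Let $Q=16N^3D$. Let $\mathcal L$ consist of the vectors given by
$\hat\lambda_{\omega(s)}=\hat r_1\cdots\hat r_{s-1}$, where $\omega$ is a
permutation of $\{1,\dots,p\}$ and each $\hat r_s\in\{1/Q,2/Q,\dots,1\}$. Its
size is at most $p!\,Q^{p-1}\le(32N^4D)^p$.

Given $\lambda$, choose $\omega$ with
$\lambda_{\omega(1)}\ge\dots\ge\lambda_{\omega(p)}$. Put
$r_s=\lambda_{\omega(s+1)}/\lambda_{\omega(s)}\in[0,1]$, with $0/0=0$, and
choose $\hat r_s$ with $|\hat r_s-r_s|\le1/Q$. This defines $\hat\lambda$.
Let $C\ne C'$, and let $s$ be least with $U_{\omega(s)}\ne U'_{\omega(s)}$.
Then $\Delta_\lambda(C,C')=\lambda_{\omega(s)}$, and likewise for
$\hat\lambda$. If $\lambda_{\omega(s)}=0$, both sides of \eqref{eq:iso}
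vanish at $\lambda$. Otherwise
\[
\frac{\langle z,\ v_C(\lambda)-v_{C'}(\lambda)\rangle}{\Delta_\lambda(C,C')}
=\sum_{l=s}^p r_s\cdots r_{l-1}\,
\bigl(z(U_{\omega(l)})-z(U'_{\omega(l)})\bigr),
\]
and the same formula holds for $\hat\lambda$ with the $\hat r$'s.
Corresponding products differ by at most $p/Q$, and each bracket has absolute
value at most $ND$. So the two sums differ by at most $p^2ND/Q\le1/4$.
\end{proof}

\begin{theorem}[genericity at polynomial height]\label{th:filters}
Let $G\le S_N$ and $\delta>0$, and let $D\ge2N^2(2N)^{15/\delta}$ be an
integer. Let $z_1,\dots,z_m$ be independent and uniform on
$\{0,\dots,D-1\}^N$. Each of the following holds with probability at least
$1-2^{-N}$.
\begin{itemize}
\item[\textup{(i)}] If $m\ge(2+\delta)N-1$, then for all $x,y\in\R^N$
\[
\frac{d([x],[y])}{8N}\ \le\ \max_j|f_{z_j}(x)-f_{z_j}(y)|\ \le\ ND\;d([x],[y]).
\]
\item[\textup{(ii)}] If $m\ge(1+\delta)N-1$, then
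$\eps_1,\dots,\eps_N,f_{z_1},\dots,f_{z_m}$ generate.
\end{itemize}
\end{theorem}

\begin{proof}
In (i) let $p=2N-1$ and consider all pairs $x,y$. In (ii) let $p=N-1$ and
consider the pairs with $x^\dn=y^\dn$. In both cases $m\ge p+\delta N$, and
every pair considered can be written
\[
x=a\one+v_C(\lambda),\qquad y=a\one+v_{C'}(\lambda)
\]
with chains $C,C'$ of length $p$. In (ii) this is \eqref{eq:layer}. In (i),
list the entries of both vectors as $t_1\ge\dots\ge t_{2N}$, and take
$a=t_{2N}$, $\lambda_k=t_k-t_{k+1}$, $U_k=\{i:x_i\ge t_k\}$, and
$U'_k=\{i:y_i\ge t_k\}$.

Call a triple $(C,C',\hat\lambda)$ with $\hat\lambda\in\mathcal L$ bad if no
$z_j$ isolates a member of $G\cdot C\cup G\cdot C'$ at $\hat\lambda$ with
margin $1/2$. By Lemma~\ref{lem:iso}, a bad triple exists with probability at
most
\[
(2N)^{2N}(32N^4D)^p\Bigl(\frac{2N^2}D\Bigr)^{p+\delta N}
\le\Bigl[(2N)^{14}\Bigl(\frac{2N^2}D\Bigr)^{\delta}\Bigr]^N\le2^{-N}.
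\]
Suppose there is none. We apply Lemma~\ref{lem:net}, noting that
$\|v_C(\lambda)-v_{C'}(\lambda)\|_\infty\le2N\Delta_\lambda(C,C')$ for any two
chains. For every pair considered, we obtain an index $j$ and a point
$v\in[x]\cup[y]$ such that
\begin{equation}\label{eq:winner}
\langle z_j,v-w\rangle\ \ge\ \frac{\|v-w\|_\infty}{8N}
\qquad\text{for all }w\in[x]\cup[y].
\end{equation}
Say $v\in[x]$. Then $f_{z_j}(x)=\langle z_j,v\rangle$. Taking for $w$ a point
of $[y]$ that attains $f_{z_j}(y)$ gives
$f_{z_j}(x)-f_{z_j}(y)\ge d([x],[y])/(8N)$. This is the lower bound in (i),
and the upper bound holds because $\|z_j\|_1\le ND$. In (ii) it gives
\eqref{eq:R} with $\Gamma=8N$, so Lemma~\ref{lem:reduce} applies.
\end{proof}

In \cite{Kubo}, formula \eqref{eq:kubo} has $N!/|G|$ terms for a general
group, and $(n!)^{r-1}$ terms for the basic $r$-symmetric polynomials. Each
term contains one copy of $f$.

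\begin{corollary}[expressions with $N$ terms]\label{cor:terms}
Every finite generating family satisfies \textup{(S)}, and satisfies
\textup{(T)} with $N$ maps. In particular, for the basic $r$-symmetric
tropical polynomials, \eqref{eq:kubo} holds with $nr$ terms.
\end{corollary}

\begin{proof}
A bi-Lipschitz family, such as that of Corollary~\ref{cor:explicit}, is a
tropical rational and hence Lipschitz function of $\Phi$. This gives (S).
Take $\delta=1/N$ and $m=N$ in Theorem~\ref{th:filters}(ii), and fix templates
for which \eqref{eq:winner} holds. Define $\sigma_j:\R^N\to\R^N$ by
\[
\sigma_j(x)_i=\min_{g\in G}\Bigl[(g\cdot x)_i
+8N\bigl(f_{z_j}(x)-\langle z_j,g\cdot x\rangle\bigr)\Bigr].
\]
The components of $\sigma_j$ are invariant and tropical rational, so
$\sigma_j=T_j\circ\Phi$ for a map $T_j$ with tropical rational components.
Given $x$, take $j$ and $v\in[x]$ as in \eqref{eq:winner} with $y=x$. The term
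with $g\cdot x=w$ is at least $w_i+\|v-w\|_\infty\ge v_i$, and the term with
$g\cdot x=v$ equals $v_i$. Hence $T_j(\Phi(x))=v\in[x]$.
\end{proof}

The maps $T_j$ do not depend on $f$. Unlike those of \cite{Kubo} they need not
be linear, and we make no claim about their size.

\section{Polynomially many generators of optimal degree}\label{sec:optimal}

By \cite[Corollary~4.9]{Kubo}, no degree bound below $\binom N2$ holds for all
permutation groups. This exact degree is compatible with polynomial size. The
proof samples sets at all dyadic densities, as in Bourgain's embedding theorem
\cite{Bourgain}.

\begin{theorem}[optimal degree]\label{th:optimal}
For every $G\le S_N$, the invariant semifield is generated by
$O(N^2\log^2N)$ invariant tropical polynomials of degree at most
$\max\{N,\binom N2\}$.
\end{theorem}

\begin{proof}
Let $\Omega$ be the set of $G$-orbits of complete flags. For a nonempty
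$\cA\subseteq\Omega$, let $H_\cA(x)$ be the maximum of
$\langle\rho_C,x\rangle$ over the complete flags $C$ whose orbit lies in
$\cA$. This is an invariant tropical polynomial of degree $\binom N2$. Let
$\Omega(x)$ be the set of orbits that contain a flag sorting $x$. Since
$\langle\rho_C,x\rangle=\sum_kx(U_k)$, we have
\[
H_\cA(x)\le\eps_1(x)+\dots+\eps_q(x),
\]
with equality if and only if $\cA$ meets $\Omega(x)$.

Let $x^\dn=y^\dn$ and $[x]\ne[y]$. The sets $\Omega(x)$ and $\Omega(y)$ are
nonempty. They are disjoint: if $C$ sorts $x$ and $g\cdot C$ sorts $y$, then
$y=g\cdot x$ by \eqref{eq:layer}. If $\cA$ meets exactly one of them, then
$H_\cA(x)\ne H_\cA(y)$. Say $a=\#\Omega(x)\ge\#\Omega(y)$, and choose $i$ with
$2a\le2^i<4a$. Let $\cA$ contain each element of $\Omega$ independently with
probability $2^{-i}$. Then $\cA$ meets $\Omega(x)$ with probability at least
$1-e^{-1/4}>1/5$. Independently, it misses $\Omega(y)$ with probability at
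least $1/2$.

For each $i=1,\dots,\lceil\log_2(2\cdot N!)\rceil$, draw $\lceil21N\ln N\rceil$
such sets independently, and discard the empty ones. The set $\Omega(x)$
depends only on the weak ordering of the entries of $x$, so there are at most
$N^{2N}$ pairs $(\Omega(x),\Omega(y))$ to consider. The probability that for
one of these pairs no drawn set meets exactly one member is at most
$N^{2N}(9/10)^{21N\ln N}<1$. So for some choice the $H_\cA$ together with
$\eps_1,\dots,\eps_N$ separate. They generate by Lemma~\ref{lem:reduce}.
\end{proof}

\begin{remark}[what remains open]\label{rem:open}
(i) Let $\alpha$ be the infimum of the exponents $\alpha'$ such that every
$G\le S_N$ has $O(N)$ generators of degree $O(N^{\alpha'})$. The alternating
group gives $\alpha\ge2$, and each of Theorems \ref{th:gen}
and~\ref{th:filters} gives $\alpha\le3$. We have not determined $\alpha$.
(ii) The families of linear size are produced by random sampling, which fails
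with probability at most $2^{-N}$. The deterministic family of
Corollary~\ref{cor:explicit} has size $O(N^2\log N)$ and does not consist of
max filters. We do not have an explicit family of linear size and polynomial
degree, nor explicit templates for Theorem~\ref{th:filters}.
\end{remark}

\end{document}
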